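# Universality of random almost holomorphic jets by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiffman and Zelditch proved that the values and first derivatives of a random almost holomorphic section on a compact symplectic manifold have a universal Gaussian scaling limit. We give a short proof that uses no asymptotics of the Szegő kernel. The space of almost holomorphic sections has the largest dimension that a space of asymptotically holomorphic sections can have. It therefore contains every Gaussian peak section up to a small error, and this determines the limit.

## 1. Introduction

### The spaces

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2m$, with a compatible almost complex structure $J$ and metric $g=\omega(\cdot,J\cdot)$. Let $L$ be a Hermitian line bundle with a unitary connection $\nabla$ of curvature $\Theta=-2i\omega$. Norms $\|\cdot\|$ of sections are $L^2$ norms for the volume form $\omega^m/m!$. We write
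$$\bar\partial=\nabla^{0,1},\qquad h=N^{-1/2}.$$
Constants never depend on $N$.

Let $X\subset L^*$ be the unit circle bundle, $\alpha$ its connection form, and $\Sigma=\{r\alpha_x:x\in X,\ r>0\}\subset T^*X$. Sections of $L^N$ are identified isometrically with functions on $X$ satisfying $\partial_\theta s=iNs$. Covariant derivatives then become horizontal derivatives.

Boutet de Monvel and Guillemin [BG] constructed an $S^1$-invariant deformation $\bar D_0$ of $\bar\partial_b$ on $X$. The space $H_N=H^0_J(M,L^N)$ of *almost holomorphic sections* is the $N$-th Fourier component of $\ker\bar D_0$. Its elements are smooth. Let $d_N=\dim H_N$, and let $\Pi$ be the orthogonal projector onto $\ker\bar D_0$.

The construction involves choices. We allow any of them, and use only the following properties.

* **(P1)** $\bar D_0$ is a classical first order pseudodifferential operator. The difference of principal symbols $\sigma(\bar D_0)-\sigma(\bar\partial_b)$ vanishes on $\Sigma$, together with its first derivatives.
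* **(P2)** $\Pi$ is microsupported on $\Sigma$. That is, $P\Pi$ is smoothing for every pseudodifferential operator $P$ that has order $-\infty$ in a conic neighbourhood of $\Sigma$.
* **(P3)** For large $N$, the Riemann–Roch formula $d_N=\int_M e^{Nc_1(L)}\operatorname{Td}(M,J)$ holds. In particular, $N^m/d_N\to\kappa:=m!/c_1(L)^m$.

Properties (P1) and (P2) are part of the definition of the spaces; see [SZ1, §1.3] and [SZ2, §2]. Property (P3) is [BG, Lemma 14.14], as recalled in [SZ1, §1.3].

### The theorem

Fix $P_0\in M$ and complex coordinates $z$ centred at $P_0$ in which $\omega$ and $g$ are standard at $P_0$. Fix a local frame $e_L$ with $|e_L|=1$ and $\nabla e_L=0$ at $P_0$. Put $e=e_L/|e_L|$ and write $\nabla e=a\otimes e$. The form $a$ is imaginary and vanishes at $0$, and $da=\sum dz_j\wedge d\bar z_j$ at $0$. Hence
$$a=\tfrac12\sum_j(z_j\,d\bar z_j-\bar z_j\,dz_j)+i\,dQ+O(|z|^2)\tag{1}$$
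for a real quadratic form $Q$. The *preferred frames* of Shiffman and Zelditch, those with $\nabla^2e_L=-(g+i\omega)\otimes e_L$ at $P_0$, have $Q=0$.

For $1\le q\le m$, define scaled derivatives near $P_0$ and their models on $\mathbb C^m$ by
$$\nabla_0=1,\qquad \nabla_q=h\nabla_{\partial/\partial z_q},\qquad \nabla_{m+q}=h\nabla_{\partial/\partial\bar z_q},$$
$$Y_0=1,\qquad Y_q=\frac{\partial}{\partial u_q}-\frac{\bar u_q}2,\qquad Y_{m+q}=\frac{\partial}{\partial\bar u_q}+\frac{u_q}2 .$$
Given $z^1,\dots,z^n\in\mathbb C^m$, the scaled 1-jets of a section $s$ have the components
$$\xi^p_q(s)=\frac{\nabla_qs}{e^{\otimes N}}(hz^p),\qquad 1\le p\le n,\quad 0\le q\le 2m .$$
These are the variables of [SZ3, §4], where $\xi^p_0$ is called $x^p$. Set
$$K(u,v)=\pi^{-m}e^{u\cdot\bar v-\frac12(|u|^2+|v|^2)},\qquad
\Delta^{pq}_{p'q'}=\kappa\,Y_q^u\,\overline{Y}{}^{\,v}_{q'}K(u,v)\Big|_{u=z^p,\ v=z^{p'}},$$
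where a superscript on an operator indicates the variable on which it acts.

For $1\le q,q'\le m$, the entries of $\Delta$ with derivative indices $(0,0)$, $(0,q')$ and $(q,q')$ equal $\kappa K(u,v)$ times
$$1,\qquad u_{q'}-v_{q'},\qquad \delta_{qq'}+(\bar v_q-\bar u_q)(u_{q'}-v_{q'}),$$
respectively. Entries with $q>m$ or $q'>m$ vanish. Thus $\Delta$ is the matrix $\Delta^\infty(z)$ of [SZ3]. The circularly symmetric complex Gaussian measure $\gamma_\Delta$ with covariance $\Delta$ is supported on the holomorphic 1-jets.

**Theorem.** *Let $s$ be uniformly distributed on the unit sphere of $H_N$. For every $P_0$ and all $z^1,\dots,z^n\in\mathbb C^m$, the law of $\big(e^{iQ(z^p)}\xi^p_q(s)\big)_{p,q}$ converges weakly to $\gamma_\Delta$ as $N\to\infty$. The same holds if $s$ is the complex Gaussian vector in $H_N$ with covariance $d_N^{-1}\mathrm{Id}$.*

For $Q=0$ this gives Theorems 1.1 and 4.1 of [SZ3]. The frame is assumed to be preferred in the proof there, although not in the statement. For other frames the phases are needed, since $K$ has no zeros.

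### Previous work

The holomorphic case is due to Bleher, Shiffman and Zelditch [BSZ]. For the spaces $H_N$, the only proof I know is that of [SZ1, SZ2, SZ3]. It constructs a complex-phase parametrix for $\Pi$ and derives a near-diagonal expansion of the Szegő kernel by stationary phase. It then differentiates the expansion and applies a generalized Poincaré–Borel lemma.

For other quantizations of symplectic manifolds, kernel expansions were obtained by Dai, Liu and Ma [DLM] and by Ma and Marinescu [MM2], using heat kernel and resolvent analysis. Charles [Cha] obtained them using a symbolic calculus of Gaussian kernels.

For integrable $J$ there are softer approaches to the leading term, through peak sections, extremal problems and rescaling; see Tian [T], Berman [B] and Chiang [Chi]. These rely on the local equation $\bar\partial s=0$, and they correct peak sections by a $\bar\partial$-estimate or a spectral gap. The equation $\bar D_0s=0$ is nonlocal, and $\bar D_0$ is not explicit.

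### What is new

The new contribution is the proof, which makes the soft approach work for $H_N$. It has two main steps.

1. An absorption argument shows that the elements of $H_N$ are regular at scale $h$ and asymptotically holomorphic (Lemma 2).
2. A dimension count gives the converse: every bounded asymptotically holomorphic sequence is close to $H_N$ (Lemma 4). We never solve an equation for $\bar D_0$.

The theorem then reduces to computing the norm of one linear functional. No formula for $\Pi$, stationary phase, kernel expansion or lemma of [SZ3] is used.

Besides (P1)–(P3), we use basic elliptic and pseudodifferential theory and the index formula for the Dolbeault–Dirac operator. The price is that we use the exact count (P3), whereas [SZ3] needs only its leading term. Lemma 3 is known [GU, BU, MM1], and we include its short proof. Sections 4 and 5 borrow the rescaling and extremal ideas just mentioned, and Donaldson's peak sections [D].

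## 2. Elements of $H_N$ are asymptotically holomorphic

Fix smooth sections $Z_1,\dots,Z_\nu$ of $T^{1,0}M$ that span every fibre.

**Lemma 1.** *Let $\mathcal E$ be a fixed Hermitian bundle with a unitary connection. Every smooth section $t$ of $L^N\otimes\mathcal E$ satisfies*
$$h\|\nabla t\|\le C\big(h\|\nabla^{0,1}t\|+\|t\|\big).$$

*Proof.* For $Z=Z_j$, the adjoint $\nabla_Z^*$ is $-\nabla_{\bar Z}$ plus a fixed function. Also
$$[\nabla_V,\nabla_{V'}]=\nabla_{[V,V']}+N\Theta(V,V')+\Theta_{\mathcal E}(V,V').\tag{2}$$
Therefore
$$\|\nabla_Zt\|^2-\|\nabla_Z^*t\|^2=\langle[\nabla_Z^*,\nabla_Z]t,t\rangle\le C\big(\|\nabla t\|\,\|t\|+N\|t\|^2\big).$$
Summing over $j$ gives $\|\nabla t\|^2\le C\big(\|\nabla^{0,1}t\|^2+\|\nabla t\|\,\|t\|+N\|t\|^2\big)$. Absorb the middle term into the left side. ∎

Let $V_1,\dots,V_{2\nu}$ be the fields $Z_j$ and $\bar Z_j$, lifted horizontally to $X$. A *word* of length $|W|=l\ge0$ is an operator $W=(hV_{i_1})\cdots(hV_{i_l})$. Put
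$$\|t\|_k=\sum_{|W|\le k}\|Wt\|.$$

**Lemma 2.** *There are constants $C_k$ and a sequence $\delta_N\to0$ such that, for each $k$, all large $N$ and all $s\in H_N$,*
$$\|s\|_k\le C_k\|s\|,\qquad h\|\bar\partial s\|\le\delta_N\|s\|.\tag{3}$$

*Proof.* Put $E_k(s)=\sum_j\|h\bar Z_js\|_k$. By (2), the commutator $[h\bar Z_j,W]$ acts on sections of $L^N$ as a combination of words of length at most $|W|$, with bounded coefficients. Applying Lemma 1 to $Ws$ for $|W|\le k$ therefore gives $\|s\|_{k+1}\le C(E_k(s)+\|s\|_k)$. By induction,
$$\|s\|_{k+1}\le C_k'\big(E_k(s)+\|s\|\big).\tag{4}$$

We now use the equation $\bar D_0s=0$ to bound $E_k(s)$. Let $\Psi^0$ denote the classical pseudodifferential operators of order $0$ on $X$. We recall three standard facts [Sh, Chapter I].

* Operators in $\Psi^0$ are bounded on $L^2$.
* Their commutators with vector fields lie in $\Psi^0$.
* A smooth symbol that is homogeneous of degree $0$ and has modulus less than $\varepsilon$ is the principal symbol of an operator in $\Psi^0$ of norm at most $\varepsilon$.

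*Claim.* For every $\varepsilon>0$ there are $A_{ji},B_j\in\Psi^0$, independent of $N$, with $\|A_{ji}\|\le\varepsilon$ and
$$\bar Z_js=\sum_iA_{ji}V_is+B_js\qquad(s\in H_N).\tag{5}$$

To prove the claim, let $R$ be the contraction of $\bar\partial_b-\bar D_0$ with $\bar Z_j$. Then $\bar Z_js=Rs$ for $s\in H_N$. In the cone $\{\zeta\in T^*X:\zeta(\partial_\theta)>0\}$, the set $\Sigma$ is cut out by the fibrewise linear functions $\sigma(V_i)$. By (P1) and Taylor's formula in the fibres, we have in this cone
$$\sigma(R)=\sum_i\tau_i\,\sigma(V_i),$$
where the $\tau_i$ are smooth, homogeneous of degree $0$, and zero on $\Sigma$.

Choose a cutoff $0\le\chi\le1$, homogeneous of degree $0$, that equals $1$ near $\Sigma$ and is supported in the part of the cone where all $|\tau_i|<\varepsilon$. Take $A_{ji}$ with principal symbol $\chi\tau_i$ and norm at most $\varepsilon$. Take $\Xi\in\Psi^0$ with principal symbol $\chi$ and with $1-\Xi$ of order $-\infty$ near $\Sigma$. Define
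$$B_j=\Big(\Xi R-\sum_iA_{ji}V_i\Big)+(1-\Xi)R\,\Pi .$$
The first term lies in $\Psi^0$ because its symbol of order one vanishes. The second is smoothing by (P2). Since $\Pi s=s$, identity (5) holds.

Now apply $hW$ to (5), with $|W|\le k$, and commute the letters of $W$ past $A_{ji}$ and $B_j$. Each commutator contributes a factor $h$ and a fixed operator in $\Psi^0$. Hence
$$E_k(s)\le(\nu\varepsilon+C_{k,\varepsilon}h)\,\|s\|_{k+1}.$$
As $\varepsilon$ is arbitrary, $E_k(s)\le o(1)\|s\|_{k+1}$ uniformly on $H_N$. Absorbing this term in (4) gives the first bound in (3). Then $E_0(s)\le o(1)\|s\|$, which is the second. ∎

## 3. There is no room for another such section

The next proof follows the argument of Ma and Marinescu [MM1].

**Lemma 3.** *For large $N$, every subspace $S\subset C^\infty(M,L^N)$ with $\dim S>d_N$ contains some $t\ne0$ with $h\|\bar\partial t\|\ge\|t\|$.*

*Proof.* Give $\mathcal E=\Lambda^{0,\bullet}T^*M$ a unitary connection induced from $T^{0,1}M$. Let $w_j$ be a local orthonormal frame of $T^{1,0}M$, and let $\eta_j$ be exterior multiplication by the covector dual to $\bar w_j$. On $L^N\otimes\mathcal E$, put
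$$d''=\sum_j\eta_j\nabla_{\bar w_j},\qquad \mathcal D=d''+(d'')^*.$$
The Dolbeault–Dirac operator $\mathcal D$ is elliptic and self-adjoint, and it equals $\bar\partial$ in degree $0$. By the Atiyah–Singer theorem [AS], its index from even to odd forms is $\int_Me^{Nc_1(L)}\operatorname{Td}(M,J)$. This equals $d_N$ by (P3).

Up to a bundle map independent of $N$, we have $\mathcal D=\sum_j(\eta_j\nabla_{\bar w_j}-\eta_j^*\nabla_{w_j})$. We square this expression using (2) and the relations
$$\eta_j\eta_k^*+\eta_k^*\eta_j=\delta_{jk},\qquad \Theta(w_j,\bar w_k)=2\delta_{jk},\qquad \Theta(w_j,w_k)=\Theta(\bar w_j,\bar w_k)=0.$$
The result is
$$\mathcal D^2=(\nabla^{0,1})^*\nabla^{0,1}+2N\sum_j\eta_j\eta_j^*+\Phi_1\nabla+\Phi_0,$$
with bundle maps $\Phi_0,\Phi_1$ independent of $N$. The operator $\sum\eta_j\eta_j^*$ multiplies a form by its degree. So for odd forms $\beta$ and large $N$, Lemma 1 gives
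$$h^2\|\mathcal D\beta\|^2\ \ge\ h^2\|\nabla^{0,1}\beta\|^2+2\|\beta\|^2-Ch\|\beta\|\big(h\|\nabla^{0,1}\beta\|+\|\beta\|\big)\ \ge\ \|\beta\|^2 .$$

Thus $\mathcal D$ has no odd kernel, and $\dim\ker\mathcal D=d_N$. Moreover, $\mathcal D$ maps an even eigenform of $\mathcal D^2$ with nonzero eigenvalue to an odd eigenform with the same eigenvalue. So all nonzero eigenvalues of $\mathcal D^2$ are at least $N$.

Since $\dim S>d_N$, some nonzero $t\in S$ is orthogonal to $\ker\mathcal D$. It satisfies $\|\bar\partial t\|^2=\|\mathcal Dt\|^2\ge N\|t\|^2$. ∎

**Lemma 4.** *If $\phi_N\in C^\infty(M,L^N)$ satisfy $\|\phi_N\|=O(1)$ and $h\|\bar\partial\phi_N\|\to0$, then $\|\phi_N-\Pi\phi_N\|\to0$.*

*Proof.* The section $\psi_N=\phi_N-\Pi\phi_N$ is orthogonal to $H_N$, and $h\|\bar\partial\psi_N\|\to0$ by (3). Suppose that $\|\psi_N\|\ge c>0$ along a subsequence. By (3) and orthogonality, $h\|\bar\partial t\|\le o(1)\|t\|$ uniformly for $t\in H_N\oplus\mathbb C\psi_N$. This space has dimension $d_N+1$, which contradicts Lemma 3. ∎

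## 4. Rescaling

Replacing $e$ by $e^{-iQ}e$ removes $i\,dQ$ from (1) and multiplies $\xi^p_q$ by $e^{iNQ(hz^p)}=e^{iQ(z^p)}$. We may therefore assume that $Q=0$.

The Bargmann–Fock space is
$$\mathcal F=\{F\in L^2(\mathbb C^m):Y_{m+1}F=\dots=Y_{2m}F=0\}=\{fe^{-|u|^2/2}\in L^2:f\text{ entire}\}.$$
Its reproducing kernel is $K$, that is, $F(v)=\langle F,K(\cdot,v)\rangle$ for $F\in\mathcal F$.

Fix a small coordinate ball $U$ about $P_0$. For a section $s$ of $L^N$, put
$$T_Ns(u)=h^m\,\frac{s}{e^{\otimes N}}(hu),\qquad u\in h^{-1}U.$$
A change of variables and (1) give
$$\int_U|s|^2\frac{\omega^m}{m!}=\int_{h^{-1}U}|T_Ns|^2\rho(hu)\,du,\tag{6}$$
$$T_N\nabla_q=Y^N_qT_N,\qquad Y_q^N=Y_q+h^{-1}b_q(hu).\tag{7}$$
Here $\rho$ and $b_q$ are fixed smooth functions with $\rho(0)=1$ and $b_q(z)=O(|z|^2)$. In particular, the coefficients of $Y_q^N$ tend to those of $Y_q$ in $C^\infty_{\rm loc}$.

On $U$, the bundle $T^{0,1}M$ has a frame that equals $(\partial/\partial\bar z_q)$ at $P_0$. In this frame, $T_N$ turns the components of $h\bar\partial$ into
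$$Y^N_{m+q}+\sum_{j=1}^{2m}c_{qj}(hu)\,Y^N_j,\qquad 1\le q\le m,\tag{8}$$
where the $c_{qj}$ are smooth and vanish at $0$.

**Lemma 5.**

(a) *Every sequence of unit vectors $s_N\in H_N$, with $N$ in an infinite set, has a subsequence along which $T_Ns_N$ converges in $C^\infty_{\rm loc}$ to some $F\in\mathcal F$ with $\|F\|\le1$.*

(b) *For every Schwartz function $G\in\mathcal F$ there are $s_N\in H_N$ with $T_Ns_N\to G$ in $C^\infty_{\rm loc}$ and $\|s_N\|\to\|G\|$.*

*Proof.* (a) For $q\ge1$, the operator $\nabla_q$ is a combination of the $hV_i$ with fixed smooth coefficients. By (3) and (6), every fixed product of the $Y_q^N$, applied to $T_Ns_N$, is bounded in $L^2_{\rm loc}$. The $Y_q^N$ with $q\ge1$ differ from the coordinate derivatives by functions bounded in $C^\infty_{\rm loc}$. By induction on the order, $T_Ns_N$ is bounded in every local Sobolev space.

The Sobolev and Arzelà–Ascoli theorems give a subsequence converging in $C^\infty_{\rm loc}$ to some $F$. By (6) and Fatou's lemma, $\|F\|\le1$. By (8) and the second bound in (3), $Y_{m+q}F=0$ for $1\le q\le m$.

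(b) Take $\chi\in C_c^\infty(U)$ equal to $1$ near $0$. Define $\phi_N$, supported in $U$, by
$$T_N\phi_N(u)=\chi(hu)G(u).$$
By (6), $\|\phi_N\|\to\|G\|$. Since $Y_{m+q}G=0$, applying (8) to $T_N\phi_N$ gives a function bounded by $Ch(1+|u|)^2(|G|+|dG|)$. Hence $h\|\bar\partial\phi_N\|=O(h)$.

By Lemma 4, $s_N=\Pi\phi_N$ satisfies $\|s_N-\phi_N\|\to0$. Thus $\|s_N\|\to\|G\|$ and $T_Ns_N\to G$ in $L^2_{\rm loc}$. The compactness in (a) upgrades this to convergence in $C^\infty_{\rm loc}$. ∎

## 5. Proof of the theorem

Fix complex numbers $\lambda_{pq}$, and define linear functionals on $H_N$ and $\mathcal F$ by
$$\ell_N(s)=\sum_{p,q}\lambda_{pq}\,\xi^p_q(s),\qquad \ell(F)=\sum_{p,q}\lambda_{pq}\,(Y_qF)(z^p).$$
Every real linear function of the jets has the form $\operatorname{Re}\ell_N$. By the Cramér–Wold theorem, it suffices to show that $\ell_N(s)$ converges in law to a circularly symmetric complex Gaussian of variance $\sum\lambda_{pq}\bar\lambda_{p'q'}\Delta^{pq}_{p'q'}$. This variance may be zero.

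Differentiating the reproducing formula gives $\ell(F)=\langle F,G\rangle$, where
$$G=\sum_{p,q}\bar\lambda_{pq}\,\overline Y{}^{\,v}_qK(\cdot,v)\big|_{v=z^p}.$$
Each summand is a holomorphic polynomial times $K(\cdot,z^p)$, so $G$ is a Schwartz function in $\mathcal F$. By the definition of $\Delta$, the required variance is $\kappa\,\ell(G)=\kappa\|G\|^2$.

We claim that the norm of $\ell_N$ on $H_N$ satisfies
$$h^m\|\ell_N\|\longrightarrow\|G\|.\tag{9}$$
By (7), $h^m\ell_N(s_N)\to\ell(F)$ whenever $T_Ns_N\to F$ in $C^\infty_{\rm loc}$.

For the upper bound, choose unit vectors $s_N$ with $\ell_N(s_N)=\|\ell_N\|$. Apply Lemma 5(a) along a subsequence realizing the upper limit. This gives
$$\limsup h^m\|\ell_N\|=\langle F,G\rangle\le\|G\|.$$
For the lower bound we may assume $G\ne0$. The sections of Lemma 5(b) give
$$\liminf h^m\|\ell_N\|\ge\lim\frac{h^m|\ell_N(s_N)|}{\|s_N\|}=\frac{\ell(G)}{\|G\|}=\|G\|.$$
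This proves (9).

Choose orthonormal coordinates on $H_N$ in which $\ell_N$ is $\|\ell_N\|$ times the first coordinate. Let $g_1,g_2,\dots$ be independent standard complex Gaussians. The vector $(g_1,\dots,g_{d_N})$, divided by its length, is uniform on the unit sphere. So $\ell_N(s)$ has the law of
$$\frac{\|\ell_N\|}{\sqrt{d_N}}\cdot\Big(\frac1{d_N}\sum_{j=1}^{d_N}|g_j|^2\Big)^{-1/2}\cdot g_1 .$$
The first factor tends to $\sqrt\kappa\,\|G\|$, by (9) and (P3). The second tends to $1$ almost surely, by the law of large numbers. For the Gaussian ensemble the second factor is absent. In both cases the limit is $\sqrt\kappa\,\|G\|\,g_1$, as required. ∎

## 6. Remarks

1. Properties (P1) and (P2) were used only to prove (3). The theorem therefore holds for any sequence of spaces of smooth sections satisfying (3) and (P3).

2. In that generality the dimension cannot be lowered even by one. The sections of $H_N$ vanishing at $P_0$ form a hyperplane for large $N$. This hyperplane satisfies (3), but the conclusion fails for it at $z^1=0$.

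3. The convergence in Lemma 5 is in $C^\infty_{\rm loc}$. The same proof therefore applies to scaled covariant derivatives of any order, with products of the $Y_q$ in the definition of $\Delta$. It also allows the points $z^p$ to vary with $N$, provided they converge.

## References

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968).

[B] R. Berman, *Bergman kernels and local holomorphic Morse inequalities*, Math. Z. 248 (2004); arXiv:math/0211235.

[BG] L. Boutet de Monvel and V. Guillemin, *The Spectral Theory of Toeplitz Operators*, Ann. of Math. Studies 99, Princeton University Press, 1981.

[BSZ] P. Bleher, B. Shiffman and S. Zelditch, *Universality and scaling of correlations between zeros on complex manifolds*, Invent. Math. 142 (2000).

[BU] D. Borthwick and A. Uribe, *Almost complex structures and geometric quantization*, Math. Res. Lett. 3 (1996); arXiv:dg-ga/9608006.

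[Cha] L. Charles, *Quantization of compact symplectic manifolds*, J. Geom. Anal. 26 (2016); arXiv:1409.8507.

[Chi] Y.-L. Chiang, *Semi-classical asymptotics of Bergman and spectral kernels for (0,q)-forms*, arXiv:2310.08048.

[D] S. K. Donaldson, *Symplectic submanifolds and almost-complex geometry*, J. Differential Geom. 44 (1996).

[DLM] X. Dai, K. Liu and X. Ma, *On the asymptotic expansion of Bergman kernel*, J. Differential Geom. 72 (2006).

[GU] V. Guillemin and A. Uribe, *The Laplace operator on the n-th tensor power of a line bundle: eigenvalues which are uniformly bounded in n*, Asymptotic Anal. 1 (1988).

[MM1] X. Ma and G. Marinescu, *The spin$^c$ Dirac operator on high tensor powers of a line bundle*, Math. Z. 240 (2002); arXiv:math/0111138.

[MM2] X. Ma and G. Marinescu, *Generalized Bergman kernels on symplectic manifolds*, Adv. Math. 217 (2008); arXiv:math/0411559.

[Sh] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.

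[SZ1] B. Shiffman and S. Zelditch, *Random almost holomorphic sections of ample line bundles on symplectic manifolds*, arXiv:math/0001102.

[SZ2] B. Shiffman and S. Zelditch, *Asymptotics of almost holomorphic sections of ample line bundles on symplectic manifolds*, J. Reine Angew. Math. 544 (2002); arXiv:math/0212180.

[SZ3] B. Shiffman and S. Zelditch, *Asymptotics of almost holomorphic sections of ample line bundles on symplectic manifolds: an addendum*, arXiv:math/0212181.

[T] G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990).
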